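\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{Example}{Example}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\FF{{\mathbb F}}
\renewcommand\AA{{\mathbb A}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\fg{{\mathfrak g}}
\newcommand\fn{{\mathfrak n}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fp{{\mathfrak p}}
\newcommand\St{{\rm St}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\init{init}
\renewcommand\thesubsection{\arabic{subsection}}

\begin{document}
\pagestyle{plain}

\title{Steinberg patches degenerate to subword arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

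\begin{abstract}
Knutson degenerated each Kazhdan--Lusztig variety to the Stanley--Reisner scheme of a subword complex, which has one component for each reduced subword with a given product. We show that his theorem is the degree zero part of a stronger one. Over the Kazhdan--Lusztig variety lies a cone, a slice of a component of the Grothendieck--Springer Steinberg variety. We give a Gr\"obner degeneration of this whole cone to a reduced, Cohen--Macaulay union of complete intersections, one for {\em every} subword with the given product.

This holds for all symmetrizable Kac--Moody groups and in every characteristic, and arbitrary unions of the cones also have reduced limits. The reason is that the coordinate ring of a Steinberg patch over $\ZZ$ is a direct sum of Bott--Samelson bimodules. We obtain a geometric meaning for each term in Su's formula for stable envelopes, and we remove the restriction on the characteristic from the theorem of Bezrukavnikov and Riche that the Steinberg components are Cohen--Macaulay.
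\end{abstract}

\maketitle

{\small\tableofcontents}

Fix a symmetrizable Kac--Moody root datum, with cocharacter lattice $\ft$ of rank $d$. We ask that the simple coroots be part of a $\ZZ$-basis of $\ft$, and the simple roots part of a $\ZZ$-basis of $\ft^*$. This holds for $GL_d$, and can be arranged for any simply connected group by enlarging its torus. Let $G$ be the split group \cite{Tits}, with the usual $T,W,N_\pm,B_\pm$, and let $\fg=\fn_-\oplus\ft\oplus\fn_+$ be its Lie algebra over $\ZZ$. The reader may take $G$ finite-dimensional. Varieties are over an algebraically closed field $\FF$ of any characteristic.

Fix $v\in W$ and a reduced word $Q=(\alpha_1,\ldots,\alpha_n)$ for it. Let $s_k$ be the reflection in $\alpha_k$, and $\beta_k:=s_1\cdots s_{k-1}\alpha_k$. A {\bf subword} is any $J\subseteq\{1,\ldots,n\}$. We write $w_J$ for the ordered product of the $s_j$ with $j\in J$, and $w_{J,k}$ for the product of those with $j<k$.

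Let $X^v_\circ:=B_+vB_+/B_+$ and $R_w:=X^v_\circ\cap B_-wB_+/B_+$. We take as known that the $R_w$ partition $X^v_\circ$, that $R_w\neq\emptyset$ iff $w\leq v$, and that $R_w$ is then irreducible of dimension $n-\ell(w)$. (The intersection is transverse, and its Deodhar decomposition \cite{Deodhar} has one piece of top dimension.) The closure of $R_w$ in $X^v_\circ$ is the {\bf Kazhdan--Lusztig variety} $X^v_{w\circ}$.

\subsection{Cohomology: sums over all subwords}

By \cite{AJS,Billey}, the $T$-equivariant cohomology class of $X^v_{w\circ}\subseteq X^v_\circ$ is the sum of $\prod_{k\in J}\beta_k$ over the subwords $J$ that are reduced words for $w$. The main theorem of \cite{Kn08} explains this term by term: for $G$ complex reductive, a sequence of flat equivariant degenerations takes $X^v_{w\circ}$ to
$$ SR(\Delta(Q,w))=\bigcup_{J\text{ a reduced word for }w}\{x\in\AA^n : x_k=0\text{ for }k\in J\}, $$
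the Stanley--Reisner scheme of the subword complex of \cite{KM}.

Su \cite{Su} found a formula in which the nonreduced subwords take part too. Up to a factor independent of $w$, the restriction to $v$ of the stable envelope of $w$ in $T^*(G/B_+)$ is
\begin{equation}\label{eq:Su}
 \sum_{J\,:\,w_J=w}\hbar^{\,n-|J|}\prod_{k\in J}\beta_k .
\end{equation}
Its leading coefficient in $\hbar$ is the previous sum.

In \S\ref{sec:geom} we define a cone $E_w$ over $X^v_{w\circ}$. It lies in a vector space with coordinates $x_1,\ldots,x_n$, $p_1,\ldots,p_n$ and $\mu\in\ft^*$, on which $T\times\Gm$ acts with the respective weights $\beta_k$, $\hbar-\beta_k$ and $\hbar$. Put $X_k:=e^{\beta_k}$ and $q:=e^\hbar$.

\begin{Theorem}\label{thm:K}
The multigraded Hilbert series of $E_w$ is
$$ \frac{\displaystyle\sum_{J\,:\,w_J=w} q^{(|J|-\ell(w))/2}\,(1-q)^{n-|J|}\prod_{k\in J}(1-X_k)\prod_{k\notin J,\ w_{J,k}s_k<w_{J,k}}X_k}
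{(1-q)^d\,\prod_{k=1}^n(1-X_k)(1-q/X_k)} . $$
In particular, the equivariant cohomology class of $E_w$ is \eqref{eq:Su}.
\end{Theorem}

At $q=0$ this is the Hilbert series of the subword complex. For subword formulae for $K$-theoretic stable envelopes, compare \cite{SZZ}.

We will read theorem \ref{thm:K} off from a degeneration. Theorem \ref{thm:eqns} gives equations for the union of the $E_w$. Theorem \ref{thm:arr} studies a union $L(Q,w)$ of complete intersections, one for each term of \eqref{eq:Su}, by a recursion that extends the vertex decomposition of $\Delta(Q,w)$. Our main result, theorem \ref{thm:main}, is that $E_w$ degenerates to $L(Q,w)$ as a scheme. Restricted to the functions of degree zero on the cone, it becomes the theorem of \cite{Kn08}.

\subsection{Geometry: Steinberg patches}\label{sec:geom}

Let $\varphi_k:SL_2\to G$ and $e_k,f_k\in\fg$ be attached to $\alpha_k$. Put
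$$ b_k:=\varphi_k\begin{pmatrix}x_k&-1\\1&0\end{pmatrix},\qquad g_k:=b_1\cdots b_k,\qquad g:=g_n. $$
The map $x\mapsto gB_+$ is an isomorphism $\AA^n\to X^v_\circ$, and the $x_k$ are the {\bf Bott--Samelson coordinates}. Define the {\bf Steinberg patch}
$$ \St:=\{(x,\xi)\in\AA^n\times\fg^* \ :\ \xi(\fn_-)=0,\quad \xi(\Ad(g)\fn_+)=0\}, $$
where a point of $\fg^*$ over a ring $R$ is any additive map $\fg\to R$. The torus $T$ acts on the left, and $\Gm$ scales $\xi$. On $\St$ we have the functions
$$ \xi_k:=\xi\circ\Ad(g_k),\qquad \lambda_k:=\xi_k|_\ft,\qquad p_k:=\xi_{k-1}(e_k),\qquad \mu:=\lambda_0,\qquad \lambda:=\lambda_n. $$
Since $\sum_k p_k\,dx_k=\xi(dg\,g^{-1})$, one should think of $(x,p)$ as a point of $T^*X^v_\circ$.

\begin{Theorem}\label{thm:eqns}
The functions $x,p,\mu$ identify $\St$ with the subscheme of $\AA^{2n+d}_\ZZ$ defined by $n$ equations
$$ F_k:=x_k(x_kp_k-a_k)-c_k^--c_k^+=0, $$
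in which
\begin{enumerate}
\item $a_k=\lambda_{k-1}(\alpha_k^\vee)$, where $\lambda_0=\mu$ and $\lambda_k=s_k\lambda_{k-1}+x_kp_k\,\alpha_k$;
\item $c_k^-\in\sum_{j<k}\ZZ[x_1,\ldots,x_{k-1}]\,p_j$;
\item $c_k^+\in\sum_{j>k}\ZZ[x_1,\ldots,x_{j-1}]\,p_j$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $\fn_+=\ZZ e_k\oplus\fu_k^+$ and $\fn_-=\ZZ f_k\oplus\fu_k^-$, where $\fu^\pm_k$ are sums of root spaces. Both are stable under $\varphi_k(SL_2)$. For $y\in\ft$, a calculation in $SL_2$ gives
\begin{gather*}
\Ad(b_k)f_k=-e_k,\qquad \Ad(b_k)y=s_ky+x_k\alpha_k(y)e_k,\\
\Ad(b_k)e_k=x_k^2e_k-x_k\alpha_k^\vee-f_k .
\end{gather*}
A point of $\St$ is the same as an $x$ together with functionals $\xi_0,\ldots,\xi_n$ such that $\xi_0(\fn_-)=0$, $\xi_n(\fn_+)=0$, and
\begin{equation}\label{eq:step}
\xi_k=\xi_{k-1}\circ\Ad(b_k)\qquad(1\leq k\leq n).
\end{equation}
We impose \eqref{eq:step} on one summand of $\fg$ at a time.

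On $\ft$ it is the recursion in (1).

On $f_k$ it says $\xi_k(f_k)=-p_k$, and on $\fu_k^-$ it expresses $\xi_k$ in terms of $\xi_{k-1}|_{\fn_-}$ and $x_k$. By upward induction, these conditions determine each $\xi_k|_{\fn_-}$, and its values lie in $\sum_{j\leq k}\ZZ[x_1,\ldots,x_k]p_j$.

On $\fu_k^+$ it expresses $\xi_{k-1}$ in terms of $\xi_k|_{\fn_+}$ and $x_k$, while $\xi_{k-1}(e_k)=p_k$ by definition. By downward induction, these conditions determine each $\xi_k|_{\fn_+}$, and its values lie in $\sum_{j>k}\ZZ[x_{k+1},\ldots,x_{j-1}]p_j$.

So for any $(x,p,\mu)$, the conditions considered so far have exactly one solution $(\xi_0,\ldots,\xi_n)$. It remains to impose \eqref{eq:step} on $e_k$. That is the equation $F_k=0$, with $c_k^-=\xi_{k-1}(f_k)$ and $c_k^+=\xi_k(e_k)$.
\end{proof}

Let $E_w\subseteq\St_\FF$ be the closure of the preimage of $R_w$, with its reduced structure.

\begin{Lemma}\label{lem:comps}
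The $E_w$ with $w\leq v$ are the irreducible components of $\St_\FF$. Each has dimension $n+d$, and $\lambda=w^{-1}\mu$ on $E_w$.
\end{Lemma}

\begin{proof}
For $x\in R_w$ write $g=u\dot wb$, with $u\in N_-$ and $b\in B_+$. Then $\xi\mapsto\xi':=\xi\circ\Ad(u)$ identifies the fiber of $\St$ over $x$ with the annihilator of $\fn_-+\Ad(\dot w)\fn_+$. This has dimension $d+\ell(w)$. Also $\xi'|_\ft=\mu$ and $(\xi'\circ\Ad\dot w)|_\ft=\lambda$, so $\lambda=w^{-1}\mu$. The $F_k$ are linear in $(p,\mu)$, so the preimage of $R_w$ is a vector bundle. These bundles are irreducible, all have dimension $n+d$, and partition $\St_\FF$.
\end{proof}

Over $R_w$, the locus $\mu=0$ is the conormal bundle of $R_w$. So $E_w$ is the closure of a family of twisted conormal bundles.

\begin{Example}
Let $G=GL_3$, with simple roots $\gamma_1,\gamma_2$, and $Q=(\gamma_1,\gamma_2,\gamma_1)$. Write $z_k=x_kp_k$ and $\mu_i=\mu(\gamma_i^\vee)$. The equations of $\St$ are
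\begin{gather*}
x_1(z_1-\mu_1)=x_2p_3,\qquad x_2(z_1+z_2-\mu_1-\mu_2)=0,\\
x_3(z_3+z_2-z_1-\mu_2)=-x_2p_1.
\end{gather*}
The component $E_1$ is given by $z_1+z_2=\mu_1+\mu_2$ and
$$ \operatorname{rank}\begin{pmatrix}x_1&x_3&x_2\\p_3&p_1&z_1-\mu_1\end{pmatrix}\leq1 . $$
Our degeneration will replace the entry $x_2$ by $0$. The limit has a component $z_1=z_3=\mu_1$, belonging to $J=\emptyset$, and a component $x_1=x_3=0$, belonging to the nonreduced subword $J=\{1,3\}$. The subword complex records only the first.
\end{Example}

\subsection{Combinatorics: subword arrangements}\label{sec:comb}

For each subword $J$, define $L_J\subseteq\AA^{2n+d}$ by the $n$ equations
$$ x_k=0\quad(k\in J),\qquad\qquad x_kp_k=\mu(w_{J,k}\alpha_k^\vee)\quad(k\notin J). $$
Real coroots are primitive in $\ft$, so the right-hand sides are nonzero in every characteristic. Thus $L_J$ is flat over $\ft^*$, and its generic fiber is a product of lines and hyperbolas. Hence it is an integral complete intersection, and its class is the $J$ term of \eqref{eq:Su}. The {\bf subword arrangement} is the reduced union
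$$ L(Q,w):=\bigcup_{J\,:\,w_J=w}L_J\ \subseteq\ \AA^{2n+d}_\FF . $$

Let $S:=\operatorname{Sym}_\ZZ(\ft)=\ZZ[\mu]$, with fraction field $K$, and let $K_\FF$ be the fraction field of $S\otimes\FF$. Dropping the terms $c_k^\pm$ from theorem \ref{thm:eqns} gives the ring
$$ A_0:=\ZZ[x,p,\mu]\big/\big\langle x_k(x_kp_k-a_k)\ :\ 1\leq k\leq n\big\rangle . $$
If $x_k=0$ then $\lambda_k=s_k\lambda_{k-1}$, and if $x_kp_k=a_k$ then $\lambda_k=\lambda_{k-1}$. These two conditions are comaximal wherever $a_k$ is a unit. By induction on $k$ we find:
\begin{equation}\label{eq:generic}
\parbox{0.8\textwidth}{\em After the real coroots in $S$ are inverted, $\operatorname{Spec}A_0$ is the disjoint union of the $2^n$ schemes $L_J$, and $\lambda=w_J^{-1}\mu$ on $L_J$.}
\end{equation}
To see how the $L_J$ meet, we use Soergel's bimodules.

A {\bf bimodule} is a module over $S\otimes S=\ZZ[\mu,\lambda]$. We always regard it as an $S$-module through $\mu$. For a simple reflection $s$ with root $\alpha$, let $\theta_sM:=M\otimes_{S^s}S$, formed on the $\lambda$ side. Choose $y_s\in\ft$ with $\alpha(y_s)=1$. Then $S=S^s\oplus S^sy_s$, and the divided difference operator makes $S$ a Frobenius extension of $S^s$. So $\theta_s$ is exact and self-adjoint, and $\theta_s\theta_s\cong\theta_s\oplus\theta_s$. Concretely,
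\begin{equation}\label{eq:theta}
\theta_sM=M[z]\big/\big(z(z-\lambda(\alpha^\vee))\big),\qquad\text{with $\lambda$ replaced by }s\lambda+z\alpha .
\end{equation}
If $\lambda(\alpha^\vee)$ is invertible on $M$, then $\theta_sM$ is the direct sum of $M$ and its twist by $s$. A {\bf Bott--Samelson bimodule} is one obtained by applying a sequence of these functors to $S$, on which $\lambda=\mu$.

Give $x_k$ the {\bf multiweight} $\varepsilon_k\in\ZZ^n$, give $p_k$ multiweight $-\varepsilon_k$, and give $\mu$ multiweight $0$. Put $z_k:=x_kp_k$. The polynomials of multiweight $m$ form a free module of rank one over $\ZZ[\mu,z_1,\ldots,z_n]$. In it, the $k$th relation of $A_0$ generates the multiples of $z_k-a_k$ if $m_k>0$, and of $z_k(z_k-a_k)$ if $m_k\leq0$. Comparing with \eqref{eq:theta}:
\begin{equation}\label{eq:weights}
\parbox{0.8\textwidth}{\em The multiweight space $A_0[m]$ is the Bott--Samelson bimodule of the subword $\{k:m_k\leq0\}$.}
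\end{equation}
In particular $A_0$ is free over $S$. By \eqref{eq:generic}, $A_0\otimes\FF$ is therefore reduced.

Call a bimodule $M$ a {\bf lattice} if
\begin{itemize}
\item $M$ is torsion-free over $S$;
\item $M_K:=K\otimes_SM$ is a finite direct sum $\bigoplus_{w\in W}M_K^w$, where $\lambda=w^{-1}\mu$ on $M^w_K$;
\item for each prime number $\pi$, the projections to the $M_K^w$ preserve the localization $M_{(\pi)}$ of $M$ at the prime ideal $\pi S$.
\end{itemize}
The projections are given by elements of $K\otimes S$. Hence if $M$ is a lattice and $M/M'$ is torsion-free, then $M'$ and $M/M'$ are lattices. Since $\lambda(\alpha^\vee)$ is invertible on $M_K$ and on $M_{(\pi)}$, the functors $\theta_s$ preserve lattices. So Bott--Samelson bimodules are lattices, and so is $A_0$. For $\Omega\subseteq W$, let $M^\Omega$ be the image of $M$ in $\bigoplus_{w\in\Omega}M_K^w$.

We will test statements at the height one primes $\fp$ of $S$, using that a free $S$-module is the intersection of its localizations at these primes. The group $W$ acts faithfully on $\ft^*_\QQ$, preserving a nondegenerate symmetric form. So an element $r\neq1$ that fixes a hyperplane is the orthogonal reflection in it. An involution of $W$ is a product of reflections in orthogonal roots \cite{Richardson}, so $r=r_\beta$ for a unique positive real root $\beta$.

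Define the {\bf blocks} for $\fp$ to be the pairs $\{w,r_\beta w\}$ if $\fp=\langle\mu(\beta^\vee)\rangle$, and the singletons otherwise. Then for a lattice $M$, the projection to any block preserves $M_\fp$. For $\fp=\pi S$ this is part of the definition. For the other $\fp$ it follows from the Chinese remainder theorem, since graphs $\lambda=w^{-1}\mu$ in different blocks do not meet over $S_\fp$.

The next two lemmas are familiar from Soergel's theory \cite{Soergel,Fiebig,Abe}. We include proofs, as we need them over $\ZZ$.

\begin{Lemma}\label{lem:wall}
Let $N$ be a Bott--Samelson bimodule, $r=r_\beta$, $b=\mu(\beta^\vee)$, $\fp=\langle b\rangle$, and $w<rw$. Let $\eta:=\frac12\big(\mu(\beta^\vee)-\lambda(w^{-1}\beta^\vee)\big)$, which acts by $0$ on $N_K^w$ and by $b$ on $N_K^{rw}$. Then
$$ N_\fp\cap N_K^{rw}\subseteq\eta N_\fp . $$
\end{Lemma}

\begin{proof}
Let $O_u$ be $S_\fp$ with $\lambda=u^{-1}\mu$, and let
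$$ O_{u,ru}:=\{(h,h')\in O_u\oplus O_{ru}\ :\ h\equiv h'\bmod b\}. $$
We claim that $N_\fp$ is a direct sum of bimodules $O_u$ and $O_{u,ru}$, always with $u<ru$. This implies the lemma, since only the summands $O_{w,rw}$ have an $rw$ component, and there $(0,bh)=\eta\cdot(h,h)$.

The claim holds for $N=S$. Let $M$ be $O_u$ or $O_{u,ru}$, where $u<ru$, i.e. $u^{-1}\beta>0$. Let $s$ be a simple reflection with root $\alpha$.

If $u^{-1}\beta\neq\alpha$, then $\lambda(\alpha^\vee)$ is invertible on $M$. So $\theta_sM$ is the sum of $M$ and either $O_{us}$ or $O_{us,rus}$. Here $us<rus$, because $su^{-1}\beta>0$.

If $u^{-1}\beta=\alpha$, then $us=ru$, and \eqref{eq:theta} gives $\theta_sO_u=S_\fp[z]/(z(z-b))\cong O_{u,ru}$. Hence also $\theta_sO_{u,ru}\cong O_{u,ru}\oplus O_{u,ru}$.
\end{proof}

\begin{Lemma}\label{lem:free}
Let $N$ be a Bott--Samelson bimodule, $w\in W$, and $s$ a simple reflection with root $\alpha$.
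\begin{enumerate}
\item $N^w$ is a free $S$-module.
\item If $w<ws$, the kernel of $N^{\{w,ws\}}\to N^w$ is $\mu(w\alpha^\vee)\,N^{ws}$.
\item The inclusion $N\subseteq\theta_sN$ induces an isomorphism $N^{\{w,ws\}}\cong(\theta_sN)^w$ of $S$-modules.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (3), we have $\theta_sN=N\oplus zN$ and $(\theta_sN)_K^w=N_K^w\oplus N_K^{ws}$. On this space $z$ acts as $(w^{-1}\mu-s\lambda)(y_s)$, an operator that preserves $N$. So $\theta_sN$ and $N$ have the same image there.

Next we show that (1) for $N$ implies (2) for $N$. Let $b=\mu(w\alpha^\vee)$. The operator $(w^{-1}\mu-\lambda)(y_s)$ acts by $0$ on $N^w$ and by $b$ on $N^{ws}$, so the kernel contains $bN^{ws}$. The kernel is contained in $N^{ws}$, hence in $bN^{ws}_\fp$ for every height one prime $\fp\neq\langle b\rangle$. For $\fp=\langle b\rangle$, the pair $\{w,ws\}$ is a block, and the same containment follows from lemma \ref{lem:wall}. As $bN^{ws}$ is free, (2) follows.

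Finally, (1) and (2) show that $N^{\{w,ws\}}$ is free, so (3) gives (1) for $\theta_sN$. Since (1) holds for $N=S$, we are done by induction.
\end{proof}

Put $C(Q,w):=A_0^w$, a quotient ring of $A_0$. It is nonzero iff some subword has product $w$, i.e. iff $w\leq v$.

\begin{Theorem}\label{thm:arr}
The ring $C(Q,w)$ is free over $S$, and $C(Q,w)\otimes\FF$ is the coordinate ring of $L(Q,w)$.

If $n=0$, then $C(Q,1)=S$. Otherwise let $Q'$ be $Q$ without its last letter, and put $s=s_n$, $x=x_n$, $p=p_n$, $b=\mu(w\alpha_n^\vee)$. Then there are exact sequences as follows.
\begin{enumerate}
\item If $ws>w$:
$$ 0\to C(Q',ws)[p]\xrightarrow{\ b\ }C(Q,w)\to C(Q',w)[x,p]/\langle xp-b\rangle\to0 . $$
\item If $ws<w$:
$$ 0\to C(Q',w)[x,p]/\langle xp-b\rangle\xrightarrow{\ x\ }C(Q,w)\to C(Q',ws)[p]\to0 . $$
\end{enumerate}
Consequently, for $w\leq v$ the arrangement $L(Q,w)$ is Cohen--Macaulay, and its Hilbert series is the one displayed in theorem \ref{thm:K}.
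\end{Theorem}

\begin{proof}
Freeness follows from \eqref{eq:weights} and lemma \ref{lem:free}(1). So $C(Q,w)\otimes\FF$ embeds in $C(Q,w)\otimes_SK_\FF$, and \eqref{eq:generic} identifies it with $\FF[L(Q,w)]$.

Let $A_0'$ be the ring $A_0$ for $Q'$. By \eqref{eq:weights} and lemma \ref{lem:free}(3),
$$ C(Q,w)=\bigoplus_{i\geq0}p^i\,(A_0')^{\{w,ws\}}\ \oplus\ \bigoplus_{i>0}x^i\,C(Q',w). $$
Restricting to the $L_J$ with $n\notin J$, and to those with $n\in J$, gives surjections from $C(Q,w)$ to
$$ D_1:=C(Q',w)[x,p]/\langle xp-b\rangle\qquad\text{and}\qquad D_2:=C(Q',ws)[p], $$
which together are injective. We compute kernels by lemma \ref{lem:free}(2). If $ws>w$, the kernel of the map to $D_1$ is $\bigoplus_{i\geq0}p^i\,b\,C(Q',ws)=bD_2$. If $ws<w$, the kernel of the map to $D_2$ is
$$ \bigoplus_{i\geq0}p^i\,b\,C(Q',w)\ \oplus\ \bigoplus_{i>0}x^i\,C(Q',w)=xD_1 . $$
Since $b$ is a nonzerodivisor on $D_2$ and $x$ is one on $D_1$, this gives (1) and (2).

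All terms are free over $\ZZ$, so the sequences stay exact over $\FF$. By induction, each outer term is then zero or Cohen--Macaulay of dimension $n+d$, and so the same holds for the middle term.

For the Hilbert series, clear the denominator $(1-X_n)(1-q/X_n)$. Skipping the last letter contributes $1-q$ in case (1) and $X_n(1-q)$ in case (2). Using it contributes $q(1-X_n)$ in case (1) and $1-X_n$ in case (2). So $q$ appears once for each letter of $J$ that lowers the length, and there are $(|J|-\ell(w))/2$ of those.
\end{proof}

The last lemma of this section is the one that will let us pass from $A_0$ back to the Steinberg patch.

\begin{Lemma}\label{lem:split}
Let $0\to N\to M\to N'\to0$ be an exact sequence of lattices, where $N'$ is a Bott--Samelson bimodule and $N$ is a direct sum of Bott--Samelson bimodules. Then the sequence splits. If the sequence is graded, it has a splitting that preserves degree.
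\end{Lemma}

\begin{proof}
As $N'$ is finitely generated over a Noetherian ring, $\Ext^1(N',-)$ commutes with direct sums. Pushing out along the projections of $N$ to its summands, we may assume that $N$ is a single Bott--Samelson bimodule.

We first show that the sequence of components at the identity,
\begin{equation}\label{eq:stalk}
0\to N^1\to M^1\to (N')^1\to0,
\end{equation}
is exact. Only the middle is in question. Let $m\in M$ map to zero in $(N')^1$, so that its component $m^1$ lies in $N_K^1$. Since $N^1$ is free, it is enough to show that $m^1\in N_\fp^1$ for each height one prime $\fp$. Replace $m$ by its projection, in $M_\fp$, to the block containing $1$. If that block is $\{1\}$, then $m$ now maps to zero in $N'_\fp$, so $m\in N_\fp$. If the block is $\{1,r\}$, then lemma \ref{lem:wall} with $w=1$ shows that $m$ maps into $\eta N'_\fp$. Hence $m-\eta m'\in N_\fp$ for some $m'\in M_\fp$, and this element has the same component $m^1$. So \eqref{eq:stalk} is exact.

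Since $(N')^1$ is free, \eqref{eq:stalk} splits over $S$. Bimodule maps $M\to S$ are the same as $S$-linear maps $M^1\to S$. Therefore $\Hom(M,S)\to\Hom(N,S)$ is onto.

Now write $N=\Theta S$, where $\Theta$ is a composite of functors $\theta_s$, and let $\Theta^*$ be the composite in the reverse order. Applying $\Theta^*$ to our sequence gives another of the same kind. So $\Hom(\Theta^*M,S)\to\Hom(\Theta^*N,S)$ is onto. By adjunction, $\Hom(M,N)\to\Hom(N,N)$ is onto, and a preimage of the identity splits the sequence. In the graded case, take the degree zero part of a section $N'\to M$.
\end{proof}

\subsection{From \S\ref{sec:geom} to \S\ref{sec:comb}: Steinberg patches degenerate to subword arrangements}

We review the earlier degenerations before stating ours.

Knutson \cite{Kn09} replaced the sequence of degenerations in \cite{Kn08} by a single lexicographic Gr\"obner degeneration in Bott--Samelson coordinates. Explicit Gr\"obner bases were then found in type $A$ \cite{WY}, for certain patches in type $C$ \cite{EFRW}, and in affine type $A$ \cite{EH}. All of these results concern the base $X^v_{w\circ}$ of our cone.

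The closest work on cones is by Knutson and Zinn-Justin \cite{KZ1,KZ2}. They degenerate the lower-upper varieties, which are cones over type $A$ matrix Schubert varieties, to unions of quadratic complete intersections indexed by generic pipe dreams. They determine the limit up to embedded components, and conjecture that there are none. Our relations $x_k(z_k-a_k)$ are the analogues of their flux equations. The theorem below concerns different cones, which exist in every type, and it determines the limit exactly.

Let $A:=\ZZ[x,p,\mu]/\langle F_1,\ldots,F_n\rangle$ be the coordinate ring of $\St$. It is a bimodule through $\mu$ and $\lambda$. It is graded by {\bf degree}, where $\deg x_k=0$ and $\deg p_k=\deg\mu=1$.

Choose integers $0<\omega_1\ll\cdots\ll\omega_n$, and let the {\bf weight} of a monomial of multiweight $m$ be $\sum_k\omega_km_k$. By theorem \ref{thm:eqns}, if $m$ is the multiweight of a term of $c_k^\pm$, then the last nonzero entry of $\varepsilon_k-m$ is positive. So once the $\omega_k$ increase fast enough, the part of $F_k$ of highest weight is
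$$ \init F_k=x_k(x_kp_k-a_k). $$
This is all that we ask of $\omega$. For a subscheme $Y$ whose ideal is homogeneous for degree, let $\init Y$ be the scheme defined by the initial forms of all elements of that ideal. It is the flat limit of $Y$ under a one-parameter group that commutes with $T\times\Gm$.

\begin{Theorem}\label{thm:main}
Let $Q$ be a reduced word for $v$.
\begin{enumerate}
\item Filter $A$ by weight. Then $\gr A=A_0$, and there is an isomorphism of bimodules $\sigma:A_0\to A$ that preserves degree and filtration and has $\gr\sigma={\rm id}$. In particular, $A$ is a direct sum of Bott--Samelson bimodules, one for each $m\in\ZZ^n$.
\item In every characteristic, and for every $\Omega\subseteq W$,
$$ \init\bigcup_{w\in\Omega}E_w=\bigcup_{J\,:\,w_J\in\Omega}L_J $$
as schemes, where both unions are reduced. In particular, $E_w$ degenerates flatly and $(T\times\Gm)$-equivariantly to $L(Q,w)$.
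\item In degree zero, the last statement reads $\init X^v_{w\circ}=SR(\Delta(Q,w))$.
\end{enumerate}
\end{Theorem}

\begin{proof}
{\em The associated graded ring.} Order monomials by degree, then by weight, then lexicographically with $p_n>\cdots>p_1$ ahead of the other variables. Both $F_k$ and $\init F_k$ have leading term $x_k^2p_k$. These terms are monic and pairwise coprime, so both sets of polynomials are Gr\"obner bases over any coefficient ring. Hence $A$ and $A_0$ are free over $S$ on the same monomials, $\gr A=A_0$, and $\gr(A\otimes\FF)=A_0\otimes\FF$. Write $A_{\leq j}$ for the span of the monomials of weight at most $j$. It is a sub-bimodule, since $\mu$ and $\lambda$ have weight zero. In each degree it vanishes for $j\ll0$. As $A_0\otimes\FF$ is reduced, so is $A\otimes\FF$.

{\em $A$ is a lattice.} By lemma \ref{lem:comps} and the reducedness of $A\otimes\CC$, any element of $\ZZ[\mu,\lambda]$ that vanishes on all the graphs $\lambda=w^{-1}\mu$ with $w\leq v$ is zero in $A$. So $A_K=\bigoplus_wA_K^w$, and each projection is multiplication by an idempotent $\epsilon\in A_K=A_{(\pi)}[1/\pi]$. Suppose $\epsilon\notin A_{(\pi)}$, and take $i\geq1$ least with $a:=\pi^i\epsilon\in A_{(\pi)}$. Then $a^2=\pi^ia$, so $a$ gives a nonzero nilpotent in $A_{(\pi)}/\pi$. But that ring is a localization of the reduced ring $A/\pi$. Hence $\epsilon\in A_{(\pi)}$.

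{\em Construction of $\sigma$.} Let $N'=A_0[m]$, of weight $j$. Suppose that for some $i<j$ the inclusion $N'\to\gr_jA$ has been lifted to a degree-preserving bimodule map
$$ \sigma_i:N'\to A_{\leq j}/A_{\leq i}. $$
For $i=j-1$ this is the inclusion itself. Let $M$ be the preimage of $\sigma_i(N')$ in $A/A_{\leq i-1}$, so that
$$ 0\to\gr_iA\to M\to N'\to0 $$
is exact. Both $A/A_{\leq i-1}$ and its quotient by $M$ are filtered by sums of multiweight spaces of $A_0$, so they are torsion-free. Hence $M$ is a lattice. By \eqref{eq:weights} and lemma \ref{lem:split}, $\sigma_i$ lifts to a map $\sigma_{i-1}$.

In each degree this process stabilizes, so it defines a bimodule map $A_0[m]\to A_{\leq j}$. Let $\sigma$ be the sum of these maps over $m$. Then $\gr\sigma={\rm id}$, and $\sigma$ is bijective because the filtration is bounded below in each degree. This proves (1).

{\em Labeling the components.} The map $S\to K_\FF$ factors through $K$ in characteristic $0$, and through $S_{(\pi)}$ in characteristic $\pi$. So the lattice structure decomposes $A\otimes_SK_\FF$ as a product of rings indexed by $W$. The same holds for $A_0$, and $\sigma$ matches the two decompositions. By \eqref{eq:generic}, the $w$ factor is nonzero iff $w\leq v$.

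Since $A\otimes\FF$ is free over $S\otimes\FF$, its minimal primes correspond to those of $A\otimes_SK_\FF$. By lemma \ref{lem:comps} there are as many of these as there are nonzero factors. So the $w$ factor is the generic fiber of a single component $E_{u(w)}$, and $u$ is a permutation of $\{w\leq v\}$. We claim that $u(w)=w$. In characteristic $0$ this holds because $\lambda=w^{-1}\mu$ on the $w$ factor.

In positive characteristic, pick a regular dominant weight $\rho$, and a highest weight vector $v_\rho$ of the Weyl module over $\ZZ$. For $u\in W$, let $\Delta_u\in\ZZ[x]$ be the coefficient of the extremal vector $\dot uv_\rho$ in $gv_\rho$. Over any field, $\Delta_u$ is nowhere zero on $R_u$, and it vanishes on $R_w$ unless $w\rho-u\rho$ is a nonnegative combination of simple roots. If $\Delta_u$ vanishes on $R_w$ over $\CC$, then it is zero in $A^w$, and hence in the $w$ factor of $A\otimes_SK_\FF$. So each $w\rho-u(w)\rho$ is a nonnegative combination of simple roots. These differences sum to zero, so all of them vanish, and $u(w)=w$.

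{\em Conclusion.} The radical ideal $I\subseteq A\otimes\FF$ of $\bigcup_{w\in\Omega}E_w$ is thus the kernel of the map to the factors indexed by $\Omega$. By \eqref{eq:generic}, the radical ideal $I_0\subseteq A_0\otimes\FF$ of $\bigcup_{w_J\in\Omega}L_J$ has the same description. Therefore $I=\sigma(I_0)$. Since $I_0$ is graded by weight and $\gr\sigma={\rm id}$, we get $\gr I=I_0$. This is (2).

The degree zero part of the ideal of a cone is the ideal of its projection to the $x$ coordinates. The projection of $E_w$ has closure $X^v_{w\circ}$, and that of $L_J$ is $\{x_k=0\text{ for }k\in J\}$. Every subword with product $w$ contains a reduced word for $w$, so the union of these subspaces is $SR(\Delta(Q,w))$. This is (3).
\end{proof}

Hilbert series are constant in a Gr\"obner degeneration, so theorems \ref{thm:arr} and \ref{thm:main} prove theorem \ref{thm:K}. The degeneration also carries information that the Hilbert series does not.

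\begin{Corollary}\label{cor:CM}
In every characteristic, $E_w$ is Cohen--Macaulay and $\mu:E_w\to\ft^*_\FF$ is flat. For each linear subspace $V\subseteq\ft^*_\FF$, the scheme $E_w\cap\mu^{-1}(V)$ degenerates flatly to $L(Q,w)\cap\mu^{-1}(V)$.
\end{Corollary}

\begin{proof}
Adding a large multiple of the degree to the weight does not change initial ideals, and makes the weights of all the variables positive. For positive weights, a scheme with Cohen--Macaulay initial scheme is Cohen--Macaulay, so theorem \ref{thm:arr} gives the first claim. Next, $\sigma$ induces an isomorphism $\FF[L(Q,w)]\to\FF[E_w]$ of modules over $S\otimes\FF$, and the first of these is free. This isomorphism matches the ideals generated by the equations of $V$, and its associated graded map is the identity.
\end{proof}

\begin{Corollary}\label{cor:BR}
Let $G$ be a simply connected semisimple group over $\FF$, of any characteristic, and let $\tilde\fg:=\{(\xi,gB_+)\in\fg^*\times G/B_+:\xi(\Ad(g)\fn_+)=0\}$. Then every irreducible component of $\tilde\fg\times_{\fg^*}\tilde\fg$ is Cohen--Macaulay.
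\end{Corollary}

\begin{proof}
Projection to the first flag makes the fiber product a locally trivial bundle with fiber
$$ \{(\xi,gB_+)\ :\ \xi(\fn_-)=0=\xi(\Ad(g)\fn_+)\}. $$
The open sets $vN_-B_+/B_+\cong(N_-\cap vN_-v^{-1})\times X^v_\circ$ cover $G/B_+$. Over each of them, the action of $N_-$ identifies this fiber with the product of $\St$ and an affine space. The $F_k$ involve $\mu$ only through its values on the simple coroots. So enlarging the torus, to meet our standing assumption, only multiplies $\St$ by another affine space. Now apply corollary \ref{cor:CM}.
\end{proof}

Bezrukavnikov and Riche \cite{BR} proved this when the characteristic is zero or exceeds the Coxeter number, using modular representations of $\fg$.

Two natural statements remain unproved here. The first is the analogue of theorem \ref{thm:main} for the twisted cotangent bundles of $G/P$. The multiweight spaces of the expected limits are then no longer Bott--Samelson bimodules, so lemma \ref{lem:split} does not apply. In particular, we do not settle the conjecture of \cite{KZ2} on lower-upper varieties. The second concerns the conormal variety of $X^v_{w\circ}$. It is one component of $E_w\cap\mu^{-1}(0)$, and corollary \ref{cor:CM} gives the limit of that whole scheme but not of its separate components.

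\subsection{Acknowledgements}

Besides the debts to \cite{Kn08,Kn09,KZ1,KZ2} described above, the proof uses two ideas from elsewhere. Keeping the generic decomposition of a bimodule as extra data, so that $W$ need not act faithfully modulo a prime, is from \cite{Abe}. Combining freeness with a check in codimension one is a method of \cite{AJS,Fiebig,Haiman}.

\end{document}
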